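\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Persuasion with Many Attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies regret-minimizing persuasion about a product with $k$ independent attributes. The receiver adopts or rejects the product, and the sender knows only that his utility is nondecreasing in each attribute. The best known bound on her minimax regret is $1-2^{-k}$, and it was open whether regret must approach one at all. We show that it must. For every product prior, one minus the minimax regret is $\exp(-\Theta(D))$ up to constant factors, where $D$ is the expected number of attributes that differ from their modes. For the worst prior and large $k$, this quantity lies between $\frac13(0.82)^k$ and $\frac32(0.99)^k$, so the earlier bound is not tight. If utility is also known to be additive, regret still approaches one, and we find its sharp asymptotics: for the worst prior it equals $1-(1+o(1))\ln\ln k/\ln k$.
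\end{abstract}

\section{Introduction}

A dealer wants to sell a used car. Each of its ten components is sound with probability one half, independently of the others, and she can commit to any inspection report she likes \citep{KG}. She knows that the buyer prefers sound components to faulty ones. She does not know which components he cares about, or how much.

Should she disclose everything or nothing? A cautious buyer walks away if there is an appreciable chance that five particular components are all faulty, and buys otherwise. Disclosure sells to him with probability $31/32$ and silence never does. A hopeful buyer values the car only if five particular components are all sound, and finds the price just fair on average. Silence always sells to him and disclosure does so with probability $1/32$.

A coin toss between the two reports does tolerably well against both buyers. It fails against a third, who has both the deal-breaker and the wish list. The coin toss sells to him with probability at most $1/64$, whereas a dealer who knew his preferences could disclose only whether the deal-breaker occurred and sell with probability $31/32$. Would a cleverer report protect her against every buyer?

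This question belongs to the model of \citet{BTXZ}, in which the sender minimizes her worst-case regret relative to a sender who knows the receiver's utility. They prove that regret is at most $1/e$ with one attribute, that it can approach one with two correlated attributes, and that it is at most $1-2^{-k}$ with $k$ independent attributes. Their results leave open whether the last bound is an artifact of the signal used to prove it. To our knowledge, even a regret of $1/e$ for every $k$ had not been ruled out.

We call one minus the minimax regret the sender's \emph{margin}, and we prove three results about it. First, the margin is exponentially small in the \emph{effective dimension} of the prior, which is the expected number of attributes that differ from their modes. This holds for every product prior, and the exponent is correct up to an absolute constant factor. The obstacle is the third buyer. A belief that satisfies many wish lists must be spread over so many states that it cannot exclude many deal-breakers.

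Second, the margin $2^{-k}$ can be improved exponentially. A signal that reports a random lower bound on each attribute secures a margin of order $(0.82)^k$ under every product prior.

Third, we consider additive utility, which rules out the interactions between attributes on which the example relies. The margin still vanishes, because the sender does not know how many attributes matter. It equals $(1+o(1))\ln\ln k/\ln k$, and a single random walk identity delivers both the upper and the lower bound.

Section \ref{s:model} describes the model and Section \ref{s:lit} discusses related work. Section \ref{s:red} records two reductions. Sections \ref{s:bin}--\ref{s:add} treat binary attributes, monotone utility and additive utility in turn, and Section \ref{s:con} concludes. Proofs are in the Appendix.

\section{Model}\label{s:model}

We order vectors coordinatewise. A set is \emph{upper} if its indicator is nondecreasing and \emph{lower} if its complement is upper. We write $\nu(f)$ for $\int f\,d\nu$, $x\vee y$ for the coordinatewise maximum, $z^+$ and $z^-$ for $\max(z,0)$ and $\max(-z,0)$, and $H_N$ for $\sum_{n\le N}1/n$. Terms written $o(1)$ depend only on $k$.

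\subsection{Attributes and payoffs}

The state is a vector $x=(x_1,\dots,x_k)$ of \emph{attributes}, each drawn from a finite subset of $\mathbb R$. Its distribution $\mu$ has full support and is commonly known. Except where noted, $\mu=\mu_1\otimes\dots\otimes\mu_k$ is a \emph{product prior}. As an auxiliary device, we also use the uniform prior $\lambda$ on the cube $[0,1]^k$.

The sender earns $1$ if the receiver adopts and $0$ if he rejects. The receiver earns $u(x)$ from adoption and $0$ from rejection. The utility $u$ is bounded, measurable and nondecreasing. It is \emph{additive} if $u(x)=\sum_i u_i(x_i)$.

\subsection{Signals}

A \emph{signal} $\pi$ is a joint distribution of the state and a message, with state marginal $\mu$. There may be infinitely many messages. A signal induces a random posterior $\nu$ with $\E\nu=\mu$. Conversely, if a random belief $\nu$ and a number $\theta\in[0,1]$ satisfy $\theta\,\E\nu\le\mu$, then some signal induces a draw of $\nu$ with probability $\theta$ and assigns the remaining mass to one further message.

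The receiver adopts when indifferent. The sender's payoff, and her best payoff when she knows $u$, are therefore
\[
V(\pi,u)\equiv\Pp(\nu(u)\ge0),\qquad
V^*(u)\equiv\max\{\mu(\psi): 0\le\psi\le1,\ \mu(\psi u)\ge0\},
\]
where $\psi(x)$ is the probability with which she recommends adoption in state $x$.

\subsection{The sender's problem}

The \emph{minimax regret} is $\inf_\pi\sup_u[V^*(u)-V(\pi,u)]$. We work with its complement.

\begin{defn}
The \emph{margin} of prior $\mu$ is
\[
G(\mu)\equiv\sup_\pi\inf_u\,[1-V^*(u)+V(\pi,u)],
\]
where $u$ ranges over nondecreasing utilities. The \emph{additive margin} $G^a(\mu)$ restricts $u$ to be additive as well. We write $G_k$ and $G^a_k$ for their infima over product priors with $k$ attributes.
\end{defn}

The margin is small when every signal almost always fails with some receiver whom an informed sender would almost always persuade. Our positive results rest on the following observation: if one signal has $V(\pi,u)\ge v$ for every admissible $u$ with $V^*(u)\ge1-\delta$, then the margin is at least $\min(\delta,v)$.

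\section{Literature review}\label{s:lit}

\paragraph{Robust persuasion}
The closest paper is \citet{BTXZ}, whose model we adopt unchanged. Their bound $G_k\ge2^{-k}$ (Proposition 3.8 of the arXiv version) comes from revealing whether every attribute is above its median. The positive half of our Theorem \ref{t:dim} refines that signal, and the idea of randomizing the extent of pooling appears in their one-attribute solution. Their negative result for several attributes relies on a correlated prior and does not apply to product priors.

Elsewhere, \citet{PS} study minimax regret when priors are also unknown, mainly with two states. \citet{CCMG} study repeated persuasion of receivers with unknown types, and \citet{GHS} study small perturbations of the receiver's preferences.

\paragraph{Persuasion with independent coordinates}
\citet{JWX} consider a receiver whose payoff is a sum of independent coordinates and ask what is lost when each coordinate must be signaled separately. They obtain dimension-free guarantees, even when the adoption threshold is unknown. Their sender knows the summands. Ours may use any signal but does not know the summands, and no dimension-free margin is available to her. Our additive signal hides the state among fresh samples, a device that \citet{DX} use for computational purposes.

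\paragraph{Probabilistic methods}
We use the correlation inequality of \citet{H}, the variance inequality of \citet{ES}, and the random walk identity of Sparre Andersen and \citet{Sp}. Our random deal-breakers resemble the random monotone sets of \citet{T}. The proof of Lemma \ref{l:root} follows the coordinate-by-coordinate argument used for the less noisy ordering of channels \citep{KM,MP}. Lemma \ref{l:tail} is a one-sided form of the inequality of \citet{HJ}, and one step in the proof of Theorem \ref{t:add} is a crude small-deviation bound in the spirit of \citet{F}.

\section{Reductions}\label{s:red}

We begin by comparing priors. Prior $\mu'$ is a \emph{coarsening} of $\mu$ if it is the image of $\mu$ under a nondecreasing map, which may change the number of attributes.

\begin{lem}\label{l:coarse}
If $\mu'$ is a coarsening of $\mu$, then $G(\mu')\ge G(\mu)$. If the map acts attribute by attribute, then also $G^a(\mu')\ge G^a(\mu)$.
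\end{lem}

Quantile functions make every product prior an attribute-by-attribute coarsening of $\lambda$. We may thus construct signals on the cube and adversaries on binary attributes. Next, we give a condition for adoption that depends on $u$ only through its level sets.

\begin{lem}\label{l:dom}
Suppose $V^*(u)\ge1-\delta>0$. If belief $\nu$ satisfies $\nu(A)\ge\min(1,\mu(A)/(1-\delta))$ for every set $A=\{u>c\}$, then $\nu(u)\ge0$.
\end{lem}

\section{The binary-attribute benchmark problem}\label{s:bin}

Suppose each attribute lies in $\{0,1\}$ and write $p_i\equiv\mu_i(1)$. For sets of attributes $S$ and $T$, the \emph{wish list} $U_S$ is the event that $x_i=1$ for all $i\in S$, and the \emph{deal-breaker} $L_T$ is the event that $x_i=0$ for all $i\in T$. Define
\[
g_T(x)\equiv\prod_{i\in T}\frac{1-x_i}{16}\prod_{i\notin T}\Big(\frac78(1-x_i)+4x_i\Big),
\]
and note that $g_T$ vanishes outside $L_T$.

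\begin{lem}\label{l:root}
Every measure $\nu$ on $\{0,1\}^k$ of finite mass satisfies $\sum_S\sqrt{\nu(U_S)}\le\sum_T\sqrt{\nu(g_T)}$.
\end{lem}

The left side measures how well a belief serves hopeful buyers. The right side receives contributions only from deal-breakers that the belief fails to exclude. Lemma \ref{l:root} is therefore a quantitative form of the tension in the introduction. To state its consequence, define
\[
\kappa(p)\equiv\frac{\sqrt{(7+25p)/8}+(1-p)/4}{1+\sqrt p}.
\]

\begin{prop}\label{p:bin}
If the attributes are binary, then $G(\mu)\le\frac32\prod_i\kappa(p_i)^{2/3}$.
\end{prop}

The adversary draws one wish list and a random collection of deal-breakers whose total probability is exponentially small. Because $\kappa(1/2)<0.988$, the dealer's margin with $k$ components is at most $\frac32(0.992)^k$.

\section{The monotone problem}\label{s:mon}

We first estimate the margin of an arbitrary product prior and then turn to the worst one.

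\subsection{Effective dimension}

Attributes that are nearly deterministic should matter little, and the following quantity discounts them correctly.

\begin{defn}
The \emph{effective dimension} of product prior $\mu$ is $D(\mu)\equiv\sum_i(1-\max_t\mu_i(t))$.
\end{defn}

\begin{thm}\label{t:dim}
Every product prior satisfies
\[
\tfrac12\,4^{-D(\mu)}\le G(\mu)\le2e^{-D(\mu)/500}.
\]
\end{thm}

For the lower bound, the sender pools states in which no attribute is below its median. For the upper bound, we merge the attributes into a number of nearly fair bits proportional to $D(\mu)$ and apply Proposition \ref{p:bin}.

\begin{cor}
The minimax regret is bounded away from one on a family of product priors if and only if the effective dimension is bounded on that family.
\end{cor}

\subsection{The worst prior}

The median signal is far from optimal when attributes have many levels.

\begin{thm}\label{t:base}
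For all sufficiently large $k$,
\[
\tfrac13(0.82)^k\le G(\lambda)\le G_k\le\tfrac32(0.99)^k.
\]
\end{thm}

Our signal announces a random vector $y$, after which the state is distributed approximately as $X\vee y$ for a fresh draw $X$ from the prior. This belief dominates the prior, which satisfies the hopeful buyer. It also excludes every lower set that does not contain $y$. Because $y$ is random, the cautious buyer's deal-breakers are unlikely to contain it.

The guarantee extends beyond independence. Under an affiliated prior, each attribute is stochastically nondecreasing in the preceding ones \citep{MW}. Successive conditional quantile functions then exhibit the prior as a coarsening of $\lambda$, and Lemma \ref{l:coarse} applies.

\begin{cor}
For all sufficiently large $k$, every affiliated prior $\mu$ with $k$ attributes satisfies $G(\mu)\ge\frac13(0.82)^k$.
\end{cor}

\section{The additive problem}\label{s:add}

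Additivity slows the decay of the margin dramatically but does not stop it.

\begin{thm}\label{t:add}
As $k\to\infty$,
\[
G^a_k=(1+o(1))\frac{\ln\ln k}{\ln k}.
\]
\end{thm}

Both halves of the proof use the following consequence of the Sparre Andersen--Spitzer identity.

\begin{lem}\label{l:walk}
Let $S_n$ be the sum of $n$ independent copies of a bounded random variable $\zeta\ge-b$ with $\E\zeta<0$. Then
\[
\ln\frac{\E\zeta^-}{|\E\zeta|}\le\sum_{n\ge1}\frac{\Pp(S_n\ge0)}{n}\le\ln\frac{b}{|\E\zeta|}.
\]
\end{lem}

The adversary lets the receiver count rare desirable features among $n$ random attributes, with $n$ drawn in proportion to $1/n$. For any fixed belief, the receiver's expected utility is a random walk in $n$. If an informed sender would fail with probability $\delta$, the upper bound in Lemma \ref{l:walk} says that a typical belief persuades on only about $\ln(1/\delta)$ of the $\ln k$ possible scales of $n$. Balancing $\delta$ against $\ln(1/\delta)/\ln k$ yields the rate.

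The sender responds in kind. She discloses every attribute that is below its median and hides the others in a list of $n$ candidates, with $n$ again drawn in proportion to $1/n$. The receiver's expected utility is now the average of a random walk, and the lower bound in Lemma \ref{l:walk} applies. The remaining work is to control the attributes she discloses.

\section{Conclusions}\label{s:con}

Independence does not protect a sender who is ignorant of the receiver's preferences over many attributes. Her margin decays exponentially in the effective dimension under monotone utility, and at rate $\ln\ln k/\ln k$ under additive utility. The additive rate is sharp, including its constant. In the monotone problem we determine the exponent only up to a constant factor: we do not know whether $G_k^{1/k}$ converges, or where in $[0.82,0.99]$ its limit points lie.

\appendix
\section{Appendix}

We use two facts about a vector $X$ with independent coordinates. \emph{Harris's inequality} states that bounded nondecreasing functions of $X$ are nonnegatively correlated. The \emph{Efron--Stein inequality} states that $\Var f(X)\le\frac12\sum_i\E(f(X)-f(X^{(i)}))^2$, where $X^{(i)}$ is $X$ with coordinate $i$ redrawn independently.

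\subsection{Section \ref{s:red}}

\begin{proof}[Proof of Lemma \ref{l:coarse}]
Let $\phi$ be the map and let $\pi$ be a signal for $\mu$. The joint distribution of $\phi(x)$ and the message is a signal $\pi'$ for $\mu'$, and $V(\pi',u')=V(\pi,u'\circ\phi)$ for every $u'$. Replacing $\psi$ by its conditional expectation given $\phi$ shows that $V^*(u')=V^*(u'\circ\phi)$. Finally, $u'\circ\phi$ is nondecreasing, and it is additive if $u'$ is additive and $\phi$ acts attribute by attribute.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dom}]
Let $\psi$ attain $V^*(u)$ and define the belief $\nu'\equiv\psi\mu/\mu(\psi)$. Then $\nu'(u)\ge0$ and $\nu'(A)\le\min(1,\mu(A)/(1-\delta))$ for all $A$. Hence the distribution of $u$ under $\nu$ stochastically dominates its distribution under $\nu'$.
\end{proof}

\subsection{Section \ref{s:bin}}

\begin{proof}[Proof of Lemma \ref{l:root}]
For $k=1$, the claim is that all $a_0,a_1\ge0$ satisfy
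\begin{equation}\label{e:two}
\sqrt{a_0+a_1}+\sqrt{a_1}\le\sqrt{\tfrac78a_0+4a_1}+\sqrt{\tfrac1{16}a_0}.
\end{equation}
By homogeneity we may take $\sqrt{a_0}=2t$ and $\sqrt{a_1}=1-t^2$ with $t\in[0,1]$. The left side is then $2$, and \eqref{e:two} becomes $(2-t/2)^2\le\frac72t^2+4(1-t^2)^2$. This rearranges to $t(16t^3-19t+8)\ge0$. The arithmetic--geometric mean inequality gives $16t^3+4+4\ge3\cdot256^{1/3}t$, which is at least $19t$ because $27\cdot256=6912>6859=19^3$.

For general $k$, both sides have the form $\sum\sqrt{\nu(f_1\cdots f_k)}$, where each $f_i$ ranges over a pair of nonnegative functions of $x_i$. The pair is $(1,x_i)$ on the left and $(\frac78(1-x_i)+4x_i,\frac1{16}(1-x_i))$ on the right. Switch from the first pair to the second, one coordinate at a time. When switching coordinate $i$, fix the product $f$ of the other factors and apply \eqref{e:two} with $a_0=\nu((1-x_i)f)$ and $a_1=\nu(x_if)$. No switch decreases the sum.
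\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bin}]
Write $\kappa\equiv\prod_i\kappa(p_i)$, $d\equiv\kappa^{2/3}$ and $z\equiv\prod_i(1+\sqrt{p_i})$. Expanding products gives
\[
\sum_S\sqrt{\mu(U_S)}=z,\qquad\sum_T\sqrt{\mu(g_T)\mu(L_T)}=z\kappa.
\]
Define
\[
r_T\equiv\frac d{z\kappa}\sqrt{\frac{\mu(g_T)}{\mu(L_T)}},\qquad w\equiv\sum_T\frac{g_T}{r_T},
\]
so that $\sum_Tr_T\mu(L_T)=d$ and $\mu(w)=(z\kappa)^2/d$.

Draw $S$ with probability $\sqrt{\mu(U_S)}/z$. Independently of $S$ and of one another, select each $T$ with probability $1-e^{-r_T}$, and let $B$ be the union of the selected sets $L_T$. Then $B$ is a lower set and $\E\mu(B)\le d$. For $C>0$, consider the nondecreasing utility
\[
u_C\equiv\one_{U_S}-\mu(U_S)-C\one_B.
\]
Harris's inequality gives $\mu(\one_{B^c}u_C)\ge0$, and thus $1-V^*(u_C)\le\mu(B)$.

Fix a signal $\pi$ with random posterior $\nu$, independent of $(S,B)$. Let $\mathcal A$ be the event that $\nu(B)=0$ and $\nu(U_S)\ge\mu(U_S)$. As $C\to\infty$, $\E V(\pi,u_C)$ converges to $\Pp(\mathcal A)$. Consequently,
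\begin{equation}\label{e:adv}
\inf_u\,[1-V^*(u)+V(\pi,u)]\le d+\Pp(\mathcal A).
\end{equation}

Condition on $\nu$, and let $\Lambda$ be the sum of $r_T$ over those $T$ with $\nu(L_T)>0$. The probability that $\nu(B)=0$ is $e^{-\Lambda}$. The independent event $\nu(U_S)\ge\mu(U_S)$ has probability at most
\[
\frac1z\sum_S\sqrt{\nu(U_S)}\le\frac1z\sum_{T:\,\nu(L_T)>0}\sqrt{\nu(g_T)}\le\frac1z\sqrt{\Lambda\,\nu(w)},
\]
where the first inequality is Lemma \ref{l:root} and the second is Cauchy--Schwarz. Since $\sqrt\Lambda e^{-\Lambda}\le1/2$ and $\E\nu=\mu$, Jensen's inequality yields
\[
\Pp(\mathcal A)\le\frac{\sqrt{\mu(w)}}{2z}=\frac{\kappa}{2\sqrt d}=\frac d2.
\]
Substitution into \eqref{e:adv} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:dim}}

Write $D\equiv D(\mu)$. Choose medians $m_i$, so that $\ell_i\equiv\mu_i(x_i<m_i)$ and $h_i\equiv\mu_i(x_i>m_i)$ are at most $1/2$. Any value with probability above $1/2$ must be $m_i$. It follows that
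\begin{equation}\label{e:med}
\max(\ell_i,h_i)\le1-\max_t\mu_i(t)\le\ell_i+h_i.
\end{equation}

\emph{Lower bound.} Put $\beta_0\equiv\mu(x\le m)$ and $\beta_1\equiv\mu(x\ge m)$. Both are at least $4^{-D}$, by \eqref{e:med} and the inequality $1-t\ge4^{-t}$ on $[0,1/2]$. Couple $X\sim\mu$ and $X'\sim\mu(\cdot\mid x\ge m)$ coordinate by coordinate so that $X'\ge X$. Let $F$ be the event that $X\le m$ and an independent fair coin lands heads, so that $\delta\equiv\Pp(F)=\beta_0/2$. Let $\nu$ be the distribution of $X'$ given $F^c$. Because $\nu\le2\mu/\beta_1$, some signal induces $\nu$ with probability $\beta_1/2$.

Let $A$ be an upper set. If $m\in A$, then $\nu(A)=1$. If $m\notin A$, then $X\in A$ implies both $F^c$ and $X'\in A$, so that $\nu(A)\ge\mu(A)/(1-\delta)$. By Lemma \ref{l:dom}, every receiver with $V^*(u)\ge1-\delta$ adopts at $\nu$. Hence $G(\mu)\ge\min(\beta_0,\beta_1)/2\ge4^{-D}/2$.

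\emph{Upper bound.} We first check that $\kappa(p)\le0.993$ on $[1/3,2/3]$. With $s=\sqrt p$, the claim is that
\[
\sqrt{(7+25s^2)/8}+(1-s^2)/4-0.993(1+s)\le0.
\]
For $s^2\le2/3$ the second derivative of the left side is at least $(175/64)3^{-3/2}-1/2>0$. It therefore suffices to check the endpoints, where $\kappa(1/3)<0.984$ and $\kappa(2/3)<0.9928$.

By \eqref{e:med}, one of $\sum_ih_i$ and $\sum_i\ell_i$ is at least $D/2$. Suppose it is the former. Collect the attributes into consecutive groups, closing each group as soon as the product of its terms $1-h_i$ is at most $2/3$. Each closed group has product in $(1/3,2/3]$ and the remaining attributes have product above $2/3$. If there are $n$ closed groups, then
\[
3^{-(n+1)}\le\prod_i(1-h_i)\le e^{-D/2},
\]
and so $n+1\ge D/(2\ln3)$. Assign to each closed group the indicator that one of its attributes exceeds its median. These bits are independent, nondecreasing in $x$, and equal to $1$ with probabilities in $[1/3,2/3]$. Lemma \ref{l:coarse} and Proposition \ref{p:bin} give
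\[
G(\mu)\le\tfrac32(0.993)^{2n/3}\le2e^{-D/500},
\]
where the first inequality is trivial if $n=0$. If instead $\sum_i\ell_i\ge D/2$, form groups using $\ell_i$ and assign to each the indicator that none of its attributes is below its median.

\subsection{Proof of Theorem \ref{t:base}}

The last inequality follows from Proposition \ref{p:bin} and $\kappa(1/4)<0.983$, and the middle one from Lemma \ref{l:coarse}. For the first, set $a\equiv0.18$ and $\delta\equiv(1-a)^k$, and take $k$ large.

\emph{The signal.} Let $X\sim\lambda$. Independently, let $Y$ have independent coordinates with distribution function
\[
F(t)\equiv\frac{1-a/t}{1-a},\qquad t\in[a,1].
\]
Because $tF(t)=(t-a)/(1-a)$, the vector $X\vee Y$ is uniform on $[a,1]^k$. Obtain $\tilde X$ from $X$ by choosing one coordinate uniformly at random and replacing it with the maximum of itself and an independent uniform draw. The density of $\tilde X$ is $\frac2k\sum_ix_i\le2$, so the density of $\tilde X\vee Y$ is at most $2/\delta$. Writing $\nu_y$ for the distribution of $\tilde X\vee y$, we conclude that some signal $\pi$ induces a draw of $\nu_Y$ with probability $\delta/2$.

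\emph{Adoption.} For any upper set $A$, monotonicity and the Efron--Stein inequality give
\begin{equation}\label{e:boost}
\Pp(\tilde X\in A)=\lambda(A)+\frac1k\sum_i\Pp(X\notin A,\ X^{(i)}\in A)\ge\lambda(A)\Big(1+\frac{\lambda(A^c)}k\Big).
\end{equation}
Suppose $V^*(u)\ge1-\delta$, and let $L$ be the union of all sets $\{u\le c\}$ of measure less than $2k\delta$. These sets are nested, so $L$ is a lower set with $\lambda(L)\le2k\delta$.

Take $y\notin L$ and $A=\{u>c\}$. If $\lambda(A^c)<2k\delta$, then $y\in A$ and $\nu_y(A)=1$. Otherwise, \eqref{e:boost} and $\delta\le1/2$ give
\[
\nu_y(A)\ge\Pp(\tilde X\in A)\ge(1+2\delta)\lambda(A)\ge\frac{\lambda(A)}{1-\delta}.
\]
By Lemma \ref{l:dom}, the receiver adopts at $\nu_y$. Hence $V(\pi,u)\ge\frac\delta2\Pp(Y\notin L)$.

\emph{Avoiding $L$.} Let $Y'$ have independent coordinates with density
\[
f(t)\equiv\begin{cases}\dfrac1{4a(1-a)}&0\le t\le2a,\\[2ex]\dfrac a{(1-a)t^2}&2a<t\le1.\end{cases}
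\]
The corresponding distribution function equals $F$ on $[2a,1]$. It is at least $F$ below $2a$, because $1-a/t\le t/(4a)$. We may thus couple $Y'\le Y$, which gives $\Pp(Y\in L)\le\Pp(Y'\in L)$. Direct integration yields
\[
I\equiv\int_0^1f\ln f=-\ln(1-a)+\frac{2a-1-\ln4-(1+a)\ln a}{1-a},
\]
and the numerator of the fraction is less than $-0.002$. Fix $r$ with $I<r<-\ln(1-a)$. Splitting according to whether the joint density exceeds $e^{rk}$,
\[
\Pp(Y'\in L)\le\Pp\Big(\sum_i\ln f(Y'_i)>rk\Big)+2k\delta e^{rk}.
\]
Neither term depends on $u$. The first vanishes by the law of large numbers and the second by the choice of $r$. For large $k$ we therefore have $V(\pi,u)\ge\delta/3$ whenever $V^*(u)\ge1-\delta$, and so $G(\lambda)\ge\delta/3$.

\subsection{Section \ref{s:add}}

\begin{proof}[Proof of Lemma \ref{l:walk}]
Let $\tau\equiv\min\{n\ge1:S_n<0\}$. The Sparre Andersen--Spitzer identity (\citealp{Sp}; \citealp[Section XII.7]{Fe}) states that
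\[
\E\tau=\exp\Big(\sum_{n\ge1}\frac{\Pp(S_n\ge0)}n\Big).
\]
The series converges by Chebyshev's inequality, and Wald's identity gives $\E\tau=\E|S_\tau|/|\E\zeta|$. Finally, $|S_\tau|\le b$, and the contribution of the event $\tau=1$ shows that $\E|S_\tau|\ge\E\zeta^-$.
\end{proof}

We also need a bound on the lower tail of a sum.

\begin{lem}\label{l:tail}
Let $W=W_1+\dots+W_k$ be a sum of independent bounded random variables with $\E W_i=0$ and $W_i\ge-1$, and put $\sigma\equiv\E W^-$. If the random variable $\chi$ satisfies $0\le\chi\le1$ and $\E\chi\le\delta<1$, then
\[
\E[\chi W^-]\le4\delta(\ln(1/\delta)+3)(\sigma+1).
\]
\end{lem}

\begin{proof}
Put $P_j\equiv-(W_1+\dots+W_j)$ and $b\equiv4(\sigma+1)$. Jensen's inequality gives $\E(P_k-P_j)^+\le\sigma$ for each $j$. By Doob's maximal inequality,
\[
\Pp\big(\max_{l\ge j}(P_l-P_j)\ge b-1\big)\le\frac\sigma{b-1}\le\frac1e.
\]
For an integer $r\ge0$, when $P_j$ first reaches $rb$ it is at most $rb+1$. By independence, it goes on to reach $(r+1)b$ with conditional probability at most $1/e$. Hence $\Pp(W^-\ge rb)\le e^{-r}$, and
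\[
\E[\chi W^-]\le\int_0^\infty\min(\delta,\Pp(W^->t))\,dt\le b\sum_{r\ge0}\min(\delta,e^{-r})\le b\delta(\ln(1/\delta)+3).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:add}: the upper bound}

Take $k$ large and set $\epsilon\equiv(\ln k)^3/k$, $\delta\equiv1/\ln k$ and $N\equiv\lfloor1/(2\epsilon)\rfloor$. Let every attribute be binary with $\mu_i(1)=\epsilon$. Draw $n\in\{1,\dots,N\}$ with probability $1/(nH_N)$, draw attributes $i_1,\dots,i_n$ independently and uniformly, and let
\[
u(x)\equiv\sum_{j=1}^n\big(x_{i_j}-(1+\delta)\epsilon\big).
\]
The event that some $x_{i_j}$ equals $1$ has probability at most $n\epsilon\le1/2$. We may therefore choose $\psi$ equal to $1$ on that event with $\mu(\psi)=1/(1+\delta)$. Then $\mu(\psi u)=0$, and so $1-V^*(u)\le\delta$.

Fix a signal with random posterior $\nu$ and write $\bar x\equiv\frac1k\sum_ix_i$. Because $\nu(\bar x)$ is a conditional expectation of $\bar x$, it has mean $\epsilon$ and variance at most $\epsilon/k$. Thus
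\[
\Pp\big(\nu(\bar x)>(1+\delta/2)\epsilon\big)\le\frac4{k\epsilon\delta^2}=\frac4{\ln k}.
\]
Condition on any posterior outside this event. Then $\nu(u)$ is the position at time $n$ of a random walk whose steps are at least $-2\epsilon$ and have mean at most $-\delta\epsilon/2$. By Lemma \ref{l:walk}, the receiver adopts with probability at most $\ln(4/\delta)/H_N$. Since $H_N=\ln k-O(\ln\ln k)$,
\[
G^a(\mu)\le\frac5{\ln k}+\frac{\ln(4\ln k)}{H_N}=\frac{\ln\ln k+O(1)}{\ln k}.
\]

\subsection{Proof of Theorem \ref{t:add}: the lower bound}

By Lemma \ref{l:coarse} we may work with the prior $\lambda$. Take $k$ large and set
\[
\delta\equiv\frac{\ln\ln k}{\ln k},\qquad K\equiv\ln(1/\delta),\qquad\rho\equiv4\delta(K+3),\qquad\eta\equiv\frac\delta k,\qquad N\equiv\lceil k/\delta\rceil.
\]
Note that $K/H_N=(1+o(1))\delta$. It suffices to find a signal that yields $V(\pi,u)\ge(1-o(1))\delta$ for every additive $u$ with $V^*(u)\ge1-\delta$.

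\emph{The signal.} Define vectors $Z$ and $\hat x$ by $Z_i\equiv\min(x_i,1/2)$ and $\hat x_i\equiv\min(x_i,1-\eta)$. The sender always discloses $Z$. With probability $\sqrt\delta$ she discloses nothing else, and we call this the \emph{short report}. Otherwise she draws $n\in\{1,\dots,N\}$ with probability $1/(nH_N)$ and also sends a list of $n$ vectors. The list contains $\hat x$ in a uniformly random position, together with $n-1$ independent draws from the distribution of $\hat x$ given $Z$.

Fix $u=\sum_iu_i$ with $V^*(u)\ge1-\delta$, and define
\[
M\equiv\E[u\mid Z],\qquad W\equiv u-M,\qquad\hat W\equiv\E[W\mid\hat x].
\]
After the short report, the receiver's expected utility is $M$. Given $Z$ and $n$, the entries of the list are independent and identically distributed, and the list is independent of the position of $\hat x$. His expected utility after a list is therefore
\begin{equation}\label{e:list}
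M+\frac1n\sum_{j=1}^n\hat W^{(j)},
\end{equation}
where the $\hat W^{(j)}$ are conditionally independent copies of $\hat W$ given $Z$.

\emph{Step 1: normalization.} Let $\bar u_i$ be the mean of $u_i$ on $[1/2,1]$, and put
\[
a_i\equiv\bar u_i-u_i(1/2),\qquad Y_i\equiv(\bar u_i-u_i(x_i))\one_{x_i<1/2},\qquad W_i\equiv(u_i(x_i)-\bar u_i)\one_{x_i\ge1/2}.
\]
Then $M=\sum_i(\bar u_i-Y_i)$ and $W=\sum_iW_i$. The $W_i$ are independent, have mean zero, and satisfy $W_i\ge-a_i$. Each $Y_i$ is nonincreasing in $x_i$, vanishes if $x_i\ge1/2$, and is at least $a_i\ge0$ otherwise.

Suppose first that $\sum_i\Pp(Y_i>0)\le1/4$. Then every $a_i$ is zero and $u=M\le\sum_i\bar u_i$ almost surely, with equality with probability at least $3/4$. Because $V^*(u)>0$, we have $\sum_i\bar u_i\ge0$. The short report alone then gives $V(\pi,u)\ge\frac34\sqrt\delta\ge\delta$.

Otherwise, by continuity we may multiply $u$ by a positive constant so that
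\[
\sum_i\E\min(Y_i,1)^2=\tfrac14.
\]
This implies $\sum_i\min(a_i,1)^2\le1/2$, and hence $a_i<1$ and $\sum_ia_i^2\le1/2$. Decompose
\[
M=m+\xi-Q,\qquad\xi\equiv\sum_i\big(\E\min(Y_i,1)-\min(Y_i,1)\big),\qquad Q\equiv\sum_i(Y_i-1)^+,
\]
where $m$ is a constant. We have $\Pp(Q=0)\ge3/4$. Because each $Y_i$ vanishes with probability at least $1/2$, the variance of $\min(Y_i,1)$ is at least half of its second moment. Thus $1/8\le\E\xi^2\le1/4$.

\emph{Step 2: the case $m\ge-1/64$.} The summands of $\xi$ are independent, centered and bounded by $1$ in absolute value, so $\E\xi^4\le3(\E\xi^2)^2+\E\xi^2\le1/2$. H\"older's inequality gives $(\E|\xi|)^2\ge(\E\xi^2)^3/\E\xi^4\ge1/256$. Combining this with Cauchy--Schwarz,
\[
\tfrac1{32}\le\E\xi^+\le\tfrac1{64}+\tfrac12\sqrt{\Pp(\xi\ge1/64)},
\]
so $\Pp(\xi\ge1/64)\ge2^{-10}$. The events $\{\xi\ge1/64\}$ and $\{Q=0\}$ are upper sets, and Harris's inequality yields $\Pp(M\ge0)\ge2^{-11}$. The short report gives $V(\pi,u)\ge2^{-11}\sqrt\delta$, which exceeds $\delta$ for large $k$. We assume from now on that $m<-1/64$.

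\emph{Step 3: $M$ is rarely very negative.} Put $\sigma\equiv\E W^-$ and let $\psi$ attain $V^*(u)$, so that $\E(1-\psi)\le\delta$. Cauchy--Schwarz and Lemma \ref{l:tail} give, respectively,
\[
\E[\psi\xi]=-\E[(1-\psi)\xi]\le\sqrt\delta/2,\qquad\E[\psi W]=-\E[(1-\psi)W]\le\rho(\sigma+1).
\]
Since $u=m+\xi-Q+W$ and $\E[\psi u]\ge0$, we obtain
\[
(1-\delta)|m|+\E[\psi Q]\le\sqrt\delta/2+\rho+\rho\sigma.
\]
Because $|m|>1/64$, for large $k$ this implies
\begin{equation}\label{e:key}
|m|/2+\E[\psi Q]\le\rho\sigma.
\end{equation}
In particular $\rho\sigma>1/128$, so $\sigma\to\infty$ uniformly in $u$. Markov's inequality with \eqref{e:key}, and Chebyshev's inequality, give
\[
\Pp(Q>K\rho\sigma)\le\delta+\frac1K,\qquad\Pp(\xi<-K\rho\sigma)\le\frac{128^2}{4K^2}.
\]
Put $\Delta\equiv3K\rho\sigma$, which exceeds $1$ for large $k$. As $|m|\le2\rho\sigma\le K\rho\sigma$, we conclude that
\begin{equation}\label{e:M}
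\Pp(M\ge-\Delta)=1-o(1).
\end{equation}

\emph{Step 4: the list entries fluctuate enough.} We have $\hat W=W$ unless some $x_i\ge1-\eta$, an event of probability at most $\delta$. Lemma \ref{l:tail} therefore gives $\E\hat W^-\ge\sigma-\rho(\sigma+1)\ge\frac34\sigma$ for large $k$.

Write $\hat W=\sum_i\hat W_i$, where $\hat W_i\equiv\E[W_i\mid\hat x_i]$. This summand vanishes if $x_i<1/2$. Given $x_i\ge1/2$, it has mean zero and is at least $-a_i$, so its mean absolute value is at most $2a_i$. Hence $s(Z)\equiv\E[\hat W^-\mid Z]$ depends only on the fair bits $\one_{x_i\ge1/2}$, and flipping bit $i$ changes it by at most $2a_i$. The Efron--Stein inequality gives $\Var s(Z)\le\sum_ia_i^2\le1/2$, and Chebyshev's inequality gives
\begin{equation}\label{e:s}
\Pp(s(Z)\ge\sigma/2)\ge1-8/\sigma^2=1-o(1).
\end{equation}

We also need an upper bound on the variance. Given $x_i\ge1/2$, the variable $\hat W_i+a_i$ is nonnegative, has mean $a_i$, and attains its maximum with probability at least $2\eta$. It is therefore at most $a_i/(2\eta)$, and
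\begin{equation}\label{e:var}
\Var(\hat W\mid Z)\le\sum_i\frac{a_i^2}{2\eta}\le\frac k{4\delta}\le N.
\end{equation}

\emph{Step 5: the random walk.} Condition on any $Z$ with $M\ge-\Delta$ and $s(Z)\ge\sigma/2$, and put $S_n\equiv\sum_{j\le n}(\hat W^{(j)}-\Delta)$. By \eqref{e:list}, the receiver adopts after a list of length $n$ whenever $S_n\ge0$. The steps of this walk have mean $-\Delta$, and their negative parts have mean at least $\sigma/2$. Lemma \ref{l:walk} gives
\[
\sum_{n\ge1}\frac{\Pp(S_n\ge0\mid Z)}n\ge\ln\frac\sigma{2\Delta}=\ln\frac1{24\delta K(K+3)}=(1-o(1))K.
\]
By Chebyshev's inequality and \eqref{e:var}, the terms with $n>N$ contribute at most $\sum_{n>N}N/(n^2\Delta^2)\le1$. Combining this with \eqref{e:M} and \eqref{e:s}, we obtain
\[
V(\pi,u)\ge(1-\sqrt\delta)(1-o(1))\frac K{H_N}=(1-o(1))\delta.
\]
All error terms are independent of $u$, and therefore $G^a_k\ge G^a(\lambda)\ge(1-o(1))\ln\ln k/\ln k$.

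\end{document}
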